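\documentclass[prl,aps,notitlepage,twocolumn]{revtex4-1}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Optimal stability at finite power for a heat engine driven by atomic collisions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A finite spectrum reduces the power fluctuations of a microscopic engine. We determine how large this reduction can be. For every Markovian engine with $d$ levels that absorbs heat quanta at a bounded rate, we prove a lower bound on the fluctuations that holds for arbitrary driving. At a fraction $p$ of the maximal power, the smallest possible Fano factor is $e^{-(d-1)\theta}$, up to a factor independent of $d$, where $1-e^{-\theta}=p\theta$. A simple cycle for a Cesium atom in a spin-polarized Rubidium gas attains this exponent. It replaces the field ramps and the cooling stroke of the Otto cycle by a periodic permutation of the Zeeman levels. It has a higher efficiency than the Otto cycle and, for long uniform ladders, up to twice the power and exponentially smaller fluctuations than any Otto schedule. We also show that quantum coherence cannot improve the exponent of the probability of delivering a prescribed output.
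\end{abstract}

\maketitle

A useful heat engine must be efficient, powerful and steady. For small engines these requirements compete, because heat arrives in discrete quanta at random times. Steady-state engines obey a trade-off between all three \cite{pie18}, which cyclic engines can evade \cite{hol18,den21}. A cyclic engine still has finitely many levels and a finite coupling to its baths. How steady can it be at a given power, and which cycle is best?

Bouton \textit{et al.} ran an Otto cycle in the seven Zeeman levels of Cesium (Cs) atoms, heated and cooled by spin-exchange collisions with Rubidium (Rb) \cite{bou21}. They measured an efficiency of $0.478$ and a power of $k_\text{B}\times30\,$nK/ms, and found that saturation of the finite ladder stabilizes the output. Later experiments analyzed the gain from population inversion \cite{net22} and raised the power by tuning the collision rates \cite{bur26}, in both cases within the Otto cycle. In theory, the role of the number of levels is known for particular Carnot and Otto cycles \cite{den21,dam26}, and Pareto-optimal cycles have been found numerically for a quantum dot \cite{erd23}. Uncertainty relations for driven systems involve quantities that depend on the protocol \cite{bar18,koy20}, and the classical $1/d$ limit on the relative variance of a $d$-state timer assumes constant rates \cite{ald87}. None of these results gives the least noise available to a driven engine of given size and speed.

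We here determine this least noise up to a factor independent of the size. We first construct a cycle for the Cs--Rb system and derive its efficiency, power and fluctuations. We then prove a bound for all driving protocols. It shows that the new cycle has the optimal exponent and that, on a uniform ladder, no timing of the Otto strokes can match it. The work is theoretical, and all comparisons are made within the rate-equation description used in Refs.~\cite{bou21,net22,bur26}.

The working medium is a ladder of $d=N+1$ levels with energies $n\varepsilon$, $n=0,\dots,N$. For Cs, $d=7$ and $\varepsilon=\lambda B$, where $B$ is the magnetic field and $\lambda=\mu_\text{B}/4$. A collision with a Rb atom in the state $m_F=-1$ takes $n$ to $n+1$ at a rate $a_n$. The Rb spin loses the energy $\kappa B$, with $\kappa=\mu_\text{B}/2$, and the excess $(\kappa-\lambda)B$ goes into the motion of the gas. We allow for imperfect polarization through reverse collisions, which take $n$ to $n-1$ at a rate $b_n$. We write $a=\min_n a_n$ and $b=\max_n b_n$, and we neglect depletion of the gas.

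The proposed cycle, which we call the conveyor cycle, leaves the field and the bath polarization fixed. At regular intervals $1/\mu$, a short unitary pulse permutes the levels according to
\begin{equation}
|n\rangle\to|n-1\rangle\quad(n\geq1),\qquad |0\rangle\to|N\rangle .
\label{eq:pulse}
\end{equation}
The atom is never measured. A pulse extracts exactly the work $\varepsilon$ unless the atom is in its ground state, in which case it costs $N\varepsilon$. We call this event a slip. After $K$ pulses with $S_K$ slips, the work is
\begin{equation}
W=\varepsilon\,(K-d\,S_K).
\label{eq:work}
\end{equation}
If collisions are more frequent than pulses, the atom stays near the top of the ladder. The lower levels then buffer the random collision times, and a slip requires the whole buffer to run empty. The mechanism is a ladder version of the moving barrier in the Brownian clock of Barato and Seifert \cite{bar16}. Work extraction by level permutations is familiar from two-stroke engines \cite{cam15,che23}.

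We begin with the efficiency, defined as in Ref.~\cite{bou21} to include the energy lost to the motion. Each net absorption takes $\kappa B$ from the Rb spins and gives $\lambda B$ to the atom. All of this is delivered as work, apart from the at most $N\varepsilon$ stored in the ladder. Over long times, therefore,
\begin{equation}
\eta=\gamma>\frac{\gamma(B_1-B_2)}{B_1-B_2+\gamma B_2}=\eta_\text{Otto},
\label{eq:eff}
\end{equation}
where $\gamma=\lambda/\kappa=1/2$ and $B_1>B_2>0$ are the two Otto fields. The right side equals $0.478$ for the fields of Ref.~\cite{bou21} and $0.491$ for those of Ref.~\cite{bur26}. The conveyor also consumes one polarized Rb atom per quantum, where the Otto cycle consumes two.

We turn next to the power. Let $s$ be the long-run fraction of pulses that slip. For $\mu<a-b$, let $\theta$ be the unique positive root of $(1-e^{-\theta})(a-be^{\theta})=\mu\theta$. We show in Appendix A that
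\begin{equation}
P=\varepsilon\mu(1-ds),\qquad
s\leq\frac{\chi}{1+e^{\theta}+\dots+e^{N\theta}},
\label{eq:power}
\end{equation}
with $\chi=a/(a-be^\theta)$. For a fully polarized bath, $b=0$ and $\chi=1$. Then $\theta=\theta(\mu/a)$, where $\theta(p)>0$ is defined for $0<p<1$ by
\begin{equation}
1-e^{-\theta(p)}=p\,\theta(p).
\label{eq:theta}
\end{equation}
This is the decay exponent of a queue with regular arrivals and exponential service times \cite{ken53}. For a long ladder with equal rates $a_n=\Gamma$, the power can be brought arbitrarily close to $\Gamma\varepsilon$, the largest value the collisions can supply.

To quantify stability we use the long-time Fano factor
\begin{equation}
\F=\lim_{T\to\infty}\frac{\Var W}{\varepsilon\av{W}},
\end{equation}
where $T$ is the running time. For an Otto cycle we replace $\varepsilon$ by its work per quantum, $\lambda(B_1-B_2)$. Unlike the ratio $\sigma_P^2/P$ of Ref.~\cite{bou21}, $\F$ is dimensionless and includes correlations between cycles. It equals one for Poissonian delivery. For the conveyor with arbitrary rates and $ds<1$, we find (Appendix A)
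\begin{equation}
\F\leq\frac{d^2s}{1-ds}.
\label{eq:upper}
\end{equation}
By Eq.~\eqref{eq:power}, the fluctuations are exponentially small in the number of levels at fixed power, even with reverse collisions.

Our main result is that no protocol has a better exponent. Consider any engine described by a Markov jump process on $d=N+1\geq2$ states, with arbitrary initial distribution, and with energies and rates that follow any predetermined schedule. The schedule may include instantaneous stochastic maps that absorb no heat, such as unitary strokes followed by dephasing. We assume only two limits on the intake of heat:
\begin{itemize}
\item[(i)] no jump absorbs more heat than $\varepsilon$;
\item[(ii)] the total rate of heat-absorbing jumps out of any state is at most $\Gamma(t)$.
\end{itemize}
All other transitions may be arbitrarily fast. Let $Q$ be the net heat received from all baths up to time $T$, in units of $\varepsilon$, and let $\A=\int_0^T\Gamma(t)\,dt$. Then, for every $T$ and every $L>0$ (Appendix B),
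\begin{equation}
L\av{Q}\leq\A N\big(1-e^{-L/N}\big)+2\sinh(L/2)\sqrt{\A\Var Q}.
\label{eq:main}
\end{equation}
Setting $p=\av{Q}/\A>0$ gives
\begin{equation}
\frac{\Var Q}{\av{Q}}\geq f_N(p)\equiv\sup_{L>0}
\frac{\big[pL-N(1-e^{-L/N})\big]_+^2}{4p\sinh^2(L/2)},
\label{eq:fN}
\end{equation}
where $[x]_+=\max(x,0)$. For $p<1$, the choice $L=N\theta(p)+2$ yields
\begin{equation}
f_N(p)\geq\frac{4\,(p-e^{-\theta(p)})^2}{e^2\,p}\;e^{-N\theta(p)},
\label{eq:explicit}
\end{equation}
with a strictly positive prefactor. If the energies are bounded, $W$ and $\varepsilon Q$ differ by a bounded amount. For constant $\Gamma$ we then have $\F\geq f_N(p)$ with $p=P/(\Gamma\varepsilon)$.

This bound is sharp. Let $\F_\text{min}(p,d)$ be the infimum of $\F$ over all engines that obey (i) and (ii) with constant $\Gamma$ and have power at least $p\Gamma\varepsilon$. For each $0<p<1$ there are constants $C_1,C_2>0$, depending only on $p$, such that for all large $d$ (Appendix C)
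\begin{equation}
C_1\,e^{-(d-1)\theta(p)}\leq\F_\text{min}(p,d)\leq C_2\,e^{-(d-1)\theta(p)}.
\label{eq:sharp}
\end{equation}
The upper bound is reached by a conveyor with equal rates and an added erasure step. The purely unitary cycle \eqref{eq:pulse} reaches it up to a factor $d^2$.

Equation \eqref{eq:main} also limits every Otto schedule, however the heating and cooling strokes are timed. Suppose that the heating and cooling rates are at most $\Gamma_\text{h}$ and $\Gamma_\text{c}$, and that the engine transfers $j$ quanta per unit time. Since the two baths must take turns (Appendix D),
\begin{equation}
p_\text{O}\equiv j\Big(\frac1{\Gamma_\text{h}}+\frac1{\Gamma_\text{c}}\Big)\leq1,
\qquad \F_\text{Otto}\geq f_N(p_\text{O}).
\label{eq:otto}
\end{equation}
When all rates equal $\Gamma$, an Otto engine thus has $j\leq\Gamma/2$ and an exponent of at most $\theta(2j/\Gamma)$. The conveyor has $j=\mu(1-ds)$, which can approach $\Gamma$, and the exponent $\theta(j/\Gamma)$. At $j=\Gamma/4$ the two exponents are $1.59$ and $3.92$ per level.

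\begin{table}
\caption{\textbf{Conveyor and Otto cycles for seven levels.} Rates are uniform, $a_n=\Gamma$, or parabolic, $a_n=\Gamma(n+1)(6-n)/12$, with $b=0$. The last column holds for every Otto schedule with rates up to $\Gamma$ and at least the listed $j$. A dash means that no such schedule exists. Each bound is an evaluation of a closed formula (Appendix D).}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lcccc}
Rates & $\mu/\Gamma$ & $j/\Gamma\geq$ & $\F\leq$ & $\F_\text{Otto}\geq$\\
\hline
uniform & $0.391$ & $0.390$ & $4.5\times10^{-5}$ & $2.5\times10^{-3}$\\
uniform & $0.607$ & $0.602$ & $0.046$ & --\\
uniform & $0.721$ & $0.681$ & $0.41$ & --\\
parabolic & $1/4$ & $0.2499$ & $7.6\times10^{-7}$ & $8\times10^{-6}$\\
parabolic & $7/12$ & $0.571$ & $0.15$ & --
\end{tabular}
\end{ruledtabular}
\end{table}

Seven levels suffice to see the advantage (Table~\ref{tab}). With uniform rates, the conveyor at $j=0.39\,\Gamma$ has a Fano factor at least $55$ times smaller than any Otto schedule. It remains sub-Poissonian at $j=0.68\,\Gamma$, which no Otto schedule reaches. An advantage persists for a parabolic rate profile, the shape reported for Cs--Rb \cite{bur26}. Each quantum also yields more work, $\lambda B_1$ instead of $\lambda(B_1-B_2)$. For scale, at the field $B_1=346.5\,$mG of Ref.~\cite{bou21}, heating rates above $17.2\,\text{s}^{-1}$ would give twice the power measured there, with $\F\leq0.046$.

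Finally, we ask whether coherence could help. It plays no role in the Cs--Rb engine, where collisions dephase the levels \cite{bou21}, but it might in other systems. Let a $d$-dimensional quantum engine evolve under any predetermined Lindblad dynamics and instantaneous channels. Let its absorption jump operators satisfy $\|\sum_i J_i^\dagger J_i\|\leq\Gamma(t)$. Define its output as the number of absorptions minus an integer $m\geq0$ obtained from a final measurement, for instance the number of quanta left in the ladder. If the output equals a target $K\geq1$ with probability $1-\varphi$, and $p=K/\A<1$, then (Appendix E)
\begin{equation}
\varphi\geq\frac{p-e^{-\theta(p)}}{e\,(1+p)}\;e^{-d\,\theta(p)}.
\label{eq:quantum}
\end{equation}
The conveyor, which creates no coherence, attains this exponent for targets $K=d^2$.

In conclusion, the least power noise of a $d$-level Markovian engine decays exponentially with $d$, at the rate $\theta(p)$ fixed by the fraction of the maximal power that is demanded. Permuting the levels of an atom in a single polarized gas achieves this rate. We have treated the pulses as instantaneous and exact. General unitaries on the Cs ground manifold have been demonstrated in $600\,\mu$s, much less than the time between spin-exchange collisions, with a fidelity of about $0.98$ \cite{and15}. We have not analyzed pulse errors, and the smallest entries of Table~\ref{tab} would require far more accurate pulses. Two theoretical questions remain open: whether Eq.~\eqref{eq:main} extends to the variance of coherent engines, and which exponent is optimal when reverse collisions are imposed by detailed balance.

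\section*{SUPPLEMENTARY INFORMATION}

\subsection{A: Slip statistics of the conveyor cycle}

Every slip leaves the atom in level $N$. The numbers of pulses between successive slips are therefore independent copies of one variable $R$, the index of the first slip for an atom that starts in level $N$. With a probability bounded away from zero, no collision occurs during $d$ periods, which forces a slip. Hence $R$ has a geometric tail. Renewal theory \cite{fel68} gives
\begin{equation}
s=\frac1{\av{R}},\qquad
\lim_{K\to\infty}\frac{\Var S_K}{K}=\frac{\Var R}{\av{R}^3}.
\label{eq:renewal}
\end{equation}
The formula for $P$ in Eq.~\eqref{eq:power} follows from Eq.~\eqref{eq:work}.

We bound $\av{R}$ with an exponential test function, as is standard for queues \cite{kin64}. The function $a(1-e^{-\theta})-b(e^\theta-1)$ is strictly concave, has slope $a-b>\mu$ at zero, and is bounded above. It therefore equals $\mu\theta$ at exactly one $\theta>0$, the root defined in the main text. Let $v(n)=e^{\theta(N-n)}$, and let $\mathcal G$ be the generator of the collisions. For $n<N$,
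\begin{equation}
\mathcal Gv\leq\big[-a(1-e^{-\theta})+b(e^\theta-1)\big]v=-\mu\theta v .
\end{equation}
For $n=N$ we have $v=1$ and $\mathcal Gv\leq b(e^\theta-1)=-\mu\theta+a(1-e^{-\theta})$. Thus $\mathcal Gv\leq-\mu\theta v+\chi\mu\theta$ at every level, because $a(1-e^{-\theta})=\chi\mu\theta$. Integration over one period, starting from level $n$, gives
\begin{equation}
\av{v}_\text{end}\leq e^{-\theta}v(n)+\chi(1-e^{-\theta}).
\label{eq:drift}
\end{equation}
A pulse that does not slip multiplies $v$ by $e^\theta$. Let $v_k$ be the value of $v$ just before pulse $k$, and set $v_0=e^{-\theta}$. By Eq.~\eqref{eq:drift}, $v_k-k\chi(1-e^{-\theta})$ is a supermartingale up to $k=R$. Since $v_R=e^{N\theta}$, optional stopping gives
\begin{equation}
e^{N\theta}\leq e^{-\theta}+\chi(1-e^{-\theta})\av{R},
\end{equation}
which is the bound on $s$ in Eq.~\eqref{eq:power}. Stopping at $\min(R,K)$ instead, and using $\chi\geq1$, gives
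\begin{equation}
\Pr(R\leq K)\leq K\chi\,e^{-N\theta}.
\label{eq:finiteK}
\end{equation}

For the variance, run two copies of the engine independently until they meet, and together afterwards. Collisions move a copy by one level, so they preserve the order of the copies. So do the pulses, until the lower copy slips. The number of pulses remaining before a slip, from any level, is therefore stochastically at most $R$. This is the ``new better than used'' property of reliability theory \cite{bar75}. It gives $\av{[R-k]_+}\leq\Pr(R>k)\av{R}$. Summing over $k\geq0$ yields $\av{R(R+1)}/2\leq\av{R}^2$, and hence $\Var R\leq\av{R}^2$. Equations \eqref{eq:work} and \eqref{eq:renewal} now give Eq.~\eqref{eq:upper}.

For $b=0$, the slip probability can be computed exactly for any rates. Observe the atom just after each pulse. Let $t_n$ be the mean number of pulses needed to pass from level $n$ to level $n-1$, or to slip if $n=0$. The level drops by at most one per period, so $1/s=\sum_{n=0}^Nt_n$. Let $G_{n,m}$ be the probability that collisions carry the atom from $n$ to at least $m$ within one period. If the first period ends in level $m$, then $t_n+\dots+t_{m-1}$ further pulses are needed on average. Hence $t_n=1+\sum_{k=n}^{N-1}G_{n,k+1}t_k$. With $G_{n,n+1}=1-e^{-a_n/\mu}$, we obtain $t_N=1$ and, for $n<N$,
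\begin{equation}
t_n=e^{a_n/\mu}\Big(1+\sum_{k=n+1}^{N-1}G_{n,k+1}\,t_k\Big).
\label{eq:recursion}
\end{equation}

\subsection{B: Proof of the general bound}

We set $\varepsilon=1$. The state $X_t$ has distribution $\pi_x(t)$. Each jump $x\to y$ has a rate $k(t)$ and adds $c(t)\leq1$ to the heat $Q_t$. Several jumps may connect the same states. Rates and increments are bounded and piecewise continuous on $[0,T]$. A jump is called absorbing if $c>0$. We write $\sum_x^{+}$ for the sum over absorbing jumps out of $x$, so that $\sum_x^+k\leq\Gamma(t)$, and $\sum_x^{-}$ for the sum over the other jumps out of $x$. At finitely many fixed times, a stochastic map with increments $c\leq0$ may be applied. The proof uses only these properties of $Q=Q_T$.

\textit{Step 1: a martingale.} Let $-z_x(t)$ be the expected value of $Q_T-Q_t$ given $X_t=x$, and put $Z_t=z_{X_t}(t)$. Then $Z_T=0$ and $\av{Z_0}=-\av{Q}$. The process $Q_t-Z_t$ is the conditional expectation of $Q$ given the past, so it is a martingale. At a jump it changes by
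\begin{equation}
\Delta=c-(z_y-z_x).
\end{equation}
The backward equation reads $\dot z_x=\sum_x^+k\Delta+\sum_x^-k\Delta$. Keeping only the absorbing jumps in the quadratic variation gives
\begin{equation}
\Var Q\geq\int_0^TV\,dt,\qquad V=\sum_{x}\pi_x\,{\textstyle\sum_x^+}k\Delta^2 .
\label{eq:V}
\end{equation}

\textit{Step 2: a rank-weighted mean.} Fix $L>0$, and put $\delta=1/(e^L-1)$ and $w(u)=1/(u+\delta)$ for $0\leq u\leq1$. Then
\begin{equation}
\int_0^1w\,du=L,\qquad\int_0^1w^2\,du=4\sinh^2(L/2).
\label{eq:w}
\end{equation}
For a bounded random variable $Z$ with quantile function $q_Z$, define $\Phi(Z)=\int_0^1q_Z(u)w(u)\,du$. Up to sign and normalization, this is a spectral risk measure \cite{ace02}. Since $w$ decreases, the rearrangement inequality gives
\begin{equation}
\Phi(Z)\leq\av{Z\,w(U)}
\label{eq:rearr}
\end{equation}
for every uniform variable $U$ on $(0,1)$, however it is correlated with $Z$. Equality holds if $Z$ is a nondecreasing function of $U$. Taking $U$ independent of $Z_0$ shows that
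\begin{equation}
\Phi(Z_T)-\Phi(Z_0)\geq-L\av{Z_0}=L\av{Q}.
\label{eq:total}
\end{equation}
It remains to bound how fast $\Phi(Z_t)$ can grow. Equation \eqref{eq:rearr} implies $|\Phi(Z)-\Phi(Z')|\leq\av{|Z-Z'|}/\delta$. Thus $\Phi(Z_t)$ is Lipschitz in $t$ between the instantaneous maps, and it suffices to bound its jumps and its right derivative.

At a given time, label the states $1,\dots,d$ so that $z_1\leq\dots\leq z_d$, breaking ties arbitrarily. Put $u_x=\pi_1+\dots+\pi_x$, $I_x=(u_{x-1},u_x]$ and $g_x=\int_{I_x}w\,du$. States with $\pi_x=0$ contribute nothing below. For the others, let $\bar w_x=g_x/\pi_x$ be the mean of $w$ on $I_x$. We have
\begin{equation}
\sum_xg_x=L,\qquad\pi_xw(u_x)=1-e^{-g_x},
\label{eq:g}
\end{equation}
and $0<w(u_x)\leq\bar w_x$. Jensen's inequality and Eq.~\eqref{eq:w} also give
\begin{equation}
\sum_x\pi_x\bar w_x^2\leq4\sinh^2(L/2).
\label{eq:w2}
\end{equation}

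\textit{Step 3: instantaneous maps do not increase $\Phi$.} Let $Z_-$ and $Z_+$ be the values before and after a map. Given the initial state $x$, choose $U$ uniformly in $I_x$, independently of the outcome of the map. Then $U$ is uniform and $\Phi(Z_-)=\av{Z_-w(U)}$. By the martingale property, the mean of $Z_+-Z_-$ given $x$ equals that of $c$, which is not positive. Hence $\Phi(Z_+)\leq\av{Z_+w(U)}\leq\Phi(Z_-)$.

\textit{Step 4: growth between maps.} Let $E$ be the event that an absorbing jump occurs in $(t,t+h]$. Given $X_t=x$, split $I_x$ into an upper part of length $\pi_x\Pr(E|x)=O(h)$ and the remaining lower part. Choose $U$ uniformly in the upper part if $E$ occurs, and uniformly in the lower part otherwise. Again $U$ is uniform and $Z_t$ is a nondecreasing function of $U$, so
\begin{equation}
\Phi(Z_{t+h})-\Phi(Z_t)\leq\av{(Z_{t+h}-Z_t)\,w(U)}.
\end{equation}
Condition on $X_t=x$. On $E$, the weight is $w(u_x)+O(h)$. This event contributes $h\,w(u_x)\sum_x^+k(c-\Delta)+o(h)$. On its complement, the mean weight is $\bar w_x+O(h)$, and the contribution is, up to $o(h)$,
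\begin{align}
h\bar w_x\big[\dot z_x+{\textstyle\sum_x^-}k(c-\Delta)\big]
&=h\bar w_x\big[{\textstyle\sum_x^+}k\Delta+{\textstyle\sum_x^-}kc\big]\nonumber\\
&\leq h\bar w_x\,{\textstyle\sum_x^+}k\Delta .
\end{align}
The nonabsorbing rates have dropped out. For almost every $t$ we obtain
\begin{equation}
\dot\Phi\leq\sum_x\pi_x\,{\textstyle\sum_x^+}k\big[(c-\Delta)w(u_x)+\Delta\bar w_x\big].
\end{equation}
The bracket equals $c\,w(u_x)+\Delta[\bar w_x-w(u_x)]$, which is at most $w(u_x)+|\Delta|\bar w_x$. For $x=d$ we have $c-\Delta=z_y-z_d\leq0$, so the bracket is at most $|\Delta|\bar w_d$. Using Eq.~\eqref{eq:g},
\begin{equation}
\dot\Phi\leq\Gamma\sum_{x=1}^{N}(1-e^{-g_x})+\sum_x\pi_x\bar w_x\,{\textstyle\sum_x^+}k|\Delta| .
\end{equation}
We apply concavity of $1-e^{-g}$ to the first sum. To the second we apply the Cauchy--Schwarz inequality and Eq.~\eqref{eq:w2}. The result is
\begin{equation}
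\dot\Phi\leq\Gamma N\big(1-e^{-L/N}\big)+2\sinh(L/2)\sqrt{\Gamma V}.
\end{equation}
By Eq.~\eqref{eq:V}, $\int_0^T\sqrt{\Gamma V}\,dt\leq\sqrt{\A\Var Q}$. Integrating and using Eq.~\eqref{eq:total} proves Eq.~\eqref{eq:main}, and Eq.~\eqref{eq:fN} is a rearrangement of it.

For $L=N\theta+2$ with $\theta=\theta(p)$, Eq.~\eqref{eq:theta} gives
\begin{align}
pL-N(1-e^{-L/N})&=2p-Ne^{-\theta}(1-e^{-2/N})\nonumber\\
&\geq2(p-e^{-\theta}).
\label{eq:choice}
\end{align}
This is positive because $p\,e^\theta=(e^\theta-1)/\theta>1$. Together with $4\sinh^2(L/2)\leq e^L$, it proves Eq.~\eqref{eq:explicit}. The function $f_N$ is a supremum of continuous nondecreasing functions of $p$. It is therefore nondecreasing and lower semicontinuous, so the bound passes to the limit $T\to\infty$.

\subsection{C: Sharpness of the exponent}

The lower bound in Eq.~\eqref{eq:sharp} follows from Eq.~\eqref{eq:explicit} and the monotonicity of $f_N$. For the upper bound, take $a_n=\Gamma$, $b=0$ and $\mu=p_0\Gamma$ with $p_0<1$, and write $\theta=\theta(p_0)$. Replace the permutation by the map $n\to\max(n-1,0)$. To implement it, lower the levels $1,\dots,N$ by $\varepsilon$, merge the two degenerate lowest levels by ideal erasure, and raise the emptied level to $N\varepsilon$. The engine absorbs no heat in these steps, so (i) and (ii) hold. A slip now yields zero work, and $W=\varepsilon(K-S_K)$.

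Let $\ell_k$ be the value of $N-n$ just before pulse $k$. It obeys
\begin{equation}
\ell_{k}=\big[\min(\ell_{k-1}+1,N)-Y_k\big]_+,
\end{equation}
with independent Poisson variables $Y_k$ of mean $1/p_0$. A slip occurs when $\ell_k=N$, with stationary probability $s$. Averaging Eq.~\eqref{eq:drift} in the stationary state gives $0\leq(1-e^{-\theta})(1-se^{N\theta})$, so $s\leq e^{-N\theta}$.

The variance of $S_K$ per pulse tends to
\begin{equation}
s(1-s)+2s\sum_{k\geq1}\big[\Pr(\ell_k=N\,|\,\ell_0=N)-s\big].
\end{equation}
Drive a chain started at $N$ and a stationary chain with the same $Y_k$. The first stays at or above the second, and they agree once the first has reached zero. The $k$th bracket is thus at most the probability that the first chain is at $N$ at step $k$ without having reached zero. This requires $Y_1+\dots+Y_k\leq k$. By the Chernoff bound, its probability is at most $\zeta^k$, with $\zeta=e^{1-1/p_0}/p_0<1$. Hence
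\begin{equation}
P\geq p_0\Gamma\varepsilon(1-e^{-N\theta}),\qquad
\F\leq\frac{1+\zeta}{1-\zeta}\,\frac1{e^{N\theta}-1}.
\end{equation}
Now choose $p_0=p+1/N$. For large $N$ the power exceeds $p\Gamma\varepsilon$, and $\zeta$ stays bounded away from one. Since $\theta(p)$ is smooth, $N\theta(p_0)=N\theta(p)-O(1)$. This proves Eq.~\eqref{eq:sharp}. The same choice in Eqs.~\eqref{eq:power} and \eqref{eq:upper} gives $\F=O(d^2e^{-N\theta(p)})$ for the unitary cycle.

\subsection{D: Comparison with Otto schedules}

An Otto schedule is any predetermined alternation of heating at the field $B_1$ and cooling at the field $B_2$, joined by ramps that preserve the populations. Let $T_\text{h}$ and $T_\text{c}$ be the total heating and cooling times, so that $T_\text{h}+T_\text{c}\leq T$. Let $C_\text{h}$ and $C_\text{c}$ be the numbers of heating and cooling collisions. These two counts and $W/[\lambda(B_1-B_2)]$ differ by bounded amounts. All three therefore have the same long-time mean rate $j$ and the same Fano factor.

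Appendix B applies to $Q=C_\text{h}$ with $\A=\Gamma_\text{h}T_\text{h}$, and to $Q=C_\text{c}$ with $\A=\Gamma_\text{c}T_\text{c}$. Let $p^*\leq1$ be the larger of the two values of $\av{Q}/\A$. Then
\begin{equation}
T\geq T_\text{h}+T_\text{c}\geq\frac1{p^*}\Big(\frac{\av{C_\text{h}}}{\Gamma_\text{h}}+\frac{\av{C_\text{c}}}{\Gamma_\text{c}}\Big),
\end{equation}
so $p^*\geq p_\text{O}-o(1)$. Applying Eq.~\eqref{eq:fN} to the count that attains $p^*$ proves Eq.~\eqref{eq:otto}.

The two Otto entries of Table~\ref{tab} follow from Eq.~\eqref{eq:fN} with $(p,L)=(0.78,6)$ and $(0.4998,12)$. The uniform rows use Eq.~\eqref{eq:power} with $e^\theta=10$, $3$ and $2$, for which $1/s\geq1111111$, $1093$ and $127$. The parabolic rows use Eq.~\eqref{eq:recursion}, keeping only the first term of the sum. That term contains
\begin{equation}
G_{n,n+2}=1-\frac{ye^{-x}-xe^{-y}}{y-x},\qquad x=\frac{a_n}{\mu},\quad y=\frac{a_{n+1}}{\mu},
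\end{equation}
which becomes $1-(1+x)e^{-x}$ for $y=x$. For $\mu=7\Gamma/12$, the values $t_6,\dots,t_0$ are at least $1$, $2.35$, $7.10$, $23.8$, $73.1$, $145$ and $104$, so $1/s\geq356$. For $\mu=\Gamma/4$ they are at least $1$, $7.38$, $176$, $8490$, $4.2\times10^5$, $1.03\times10^7$ and $5.47\times10^7$, so $1/s\geq6.5\times10^7$. In every row, $j=\mu(1-7s)$ and $\F\leq49/(1/s-7)$.

\subsection{E: Coherent engines}

Let $C_t$ be the number of absorptions up to time $t$. Put $q_k=\Pr(C_t=k)$ and $u_k=q_0+\dots+q_k$, and let $\rho_k$ be the normalized state of the engine given $C_t=k$.

We first show that $C_t$ is concentrated on $d$ values, by the dimension-counting argument of Nayak \cite{nay99}. The dynamics is Markovian and the protocol is predetermined. Hence $C_T-C_t-m$ is the outcome of a generalized measurement $\{\Pi_i\}$ on the engine at time $t$, which does not depend on $k$. It follows that
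\begin{equation}
1-\varphi=\sum_kq_kr_k,\qquad r_k=\operatorname{tr}(\rho_k\Pi_{K-k}).
\end{equation}
Here $0\leq r_k\leq1$ and $\sum_kr_k\leq\sum_i\operatorname{tr}\Pi_i=d$. The $d$ largest probabilities $q_k$ therefore sum to at least $1-\varphi$, at every time.

With $L$ and $\delta$ as in Appendix B, define
\begin{equation}
\Psi(t)=\sum_{k\geq0}\ln\frac{1+\delta}{u_k+\delta}.
\end{equation}
The sum converges because $C_t$ is dominated by a Poisson variable. We have $\Psi(0)=0$, and instantaneous channels leave $\Psi$ unchanged. Only absorptions change $u_k$, and
\begin{equation}
-\dot u_k=q_k\sum_i\operatorname{tr}(J_i^\dagger J_i\rho_k)\leq\Gamma q_k .
\end{equation}
Thus $\dot\Psi\leq\Gamma\sum_kq_k/(u_k+\delta)$. As in Eq.~\eqref{eq:g}, each term has the form $1-e^{-g_k}$, with $g_k\geq0$ and $\sum_kg_k=L$. By concavity, the terms with the $d$ largest $q_k$ contribute at most $d(1-e^{-L/d})$. The others contribute at most $\varphi/\delta$. Therefore
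\begin{equation}
\Psi(T)\leq\A\big[d(1-e^{-L/d})+\varphi/\delta\big].
\end{equation}
Since $m\geq0$, success implies $C_T\geq K$. So $u_k\leq\varphi$ at time $T$ for all $k<K$, and
\begin{equation}
\Psi(T)\geq K\ln\frac{1+\delta}{\varphi+\delta}\geq K\,(L-\varphi/\delta).
\end{equation}
Combining the last two inequalities gives
\begin{equation}
\varphi\geq\frac{pL-d(1-e^{-L/d})}{(1+p)(e^L-1)}.
\end{equation}
For $L=d\,\theta(p)+1$, the numerator is at least $p-e^{-\theta(p)}$, by the calculation in Eq.~\eqref{eq:choice}. This proves Eq.~\eqref{eq:quantum}.

For the matching upper bound, start the conveyor with $a_n=\Gamma$ and $b=0$ in level $N$. Apply $K+N$ pulses in the time $T=K/(p\Gamma)$, and let $m$ be the final level. If no pulse slips, then $C_T-m=K$. The pulse rate is $\mu=p\Gamma(1+N/K)$. For $K=d^2$ and large $d$, we have $\mu<\Gamma$ and $N\theta(\mu/\Gamma)=d\,\theta(p)-O(1)$. Equation \eqref{eq:finiteK} then gives $\varphi=O(d^2e^{-d\,\theta(p)})$.

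\end{document}
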